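\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Real and Complex Linear Index Coding with Unlimited Block Length: Hardness of Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a network of $K$ users in which a graph specifies the pairs that interfere, and let the users code linearly over blocks of any length. The best rate they can attain is the linear broadcast rate of index coding. Over the real or complex numbers, its reciprocal is the symmetric degrees of freedom of linear interference alignment with unlimited symbol extensions. The known NP-hardness reductions for approximating this rate fix the block length. In this paper we remove that restriction over every field of characteristic zero. For each $\epsilon>0$, we show that the rate cannot be approximated within a factor $2^{(\log K)^{1-\epsilon}}$ in polynomial time, unless NP has quasi-polynomial time algorithms. In particular, no constant factor is attainable. The proof first forces any nearly optimal scheme to satisfy a system of matrix equations up to errors of small rank. Its main step then constructs an inner product in which these errors become small in Frobenius norm, with a loss that does not depend on the block length.
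\end{abstract}

\section{Introduction}

Consider a collection of transmitter--receiver pairs sharing one medium, where each receiver hears its own transmitter and some of the others. In a linear scheme, every user places $\ell$ symbols in a signal space of dimension $D$, and every receiver must keep its own symbols clear of the span of those that interfere with it. The same conditions describe \emph{index coding}, in which a server broadcasts to clients who already hold some of each other's messages \cite{BBJK,MCJ}. The correspondence between the two models is the basis of topological interference management \cite{Jafar}. In both, the quantity of interest is the infimum of $D/\ell$, which we call the \emph{linear rate}. In graph theory it is known as the fractional Haemers bound \cite{BC}.

How hard is it to estimate the linear rate? For short blocks, a good deal is known. Peeters \cite{Peeters} proved that deciding the existence of a scheme with $\ell=1$ and $D=3$ is NP-complete. Razaviyayn, Sanjabi and Luo \cite{RSL} proved NP-hardness of interference alignment with three antennas per node. Their reduction adds dummy users that force each beamformer onto one of three coordinate axes, so that alignment becomes 3-coloring. Langberg and Sprintson \cite{LS} ruled out constant-factor approximation for each fixed alphabet and block length, assuming a conjecture on coloring 3-colorable graphs. That conjecture has recently been proved by Fei, Minzer and Wang \cite{FMW}. Chawin and Haviv \cite{CH23} had earlier obtained NP-hardness of every constant factor for scalar codes over finite fields, and for orthogonal representations over the reals.

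These results do not extend to the rate itself. They recover a coloring from the finitely many possibilities open to a user in a space of bounded dimension. Once the block length is free, a user may choose among subspaces of arbitrarily large dimension, and longer blocks do help \cite{BC}. Langberg and Sprintson left the approximability of the limiting rate open, and the complexity of the broadcast rate heads the open problems of Blasiak, Kleinberg and Lubetzky \cite{BKL}. Exact solvability with unrestricted block length has since been shown undecidable for linear and for general network codes \cite{KY,Li}, but those reductions provide no approximation gap. The best known efficient algorithm achieves a factor $O(K/\log^2K)$ \cite{CH24}. We know of no earlier reduction from an NP-hard problem that excludes a constant-factor approximation of the linear rate, over any field.

In this paper, we settle the question over the real and complex numbers, which are the fields of the wireless model, and more generally in characteristic zero. Unless NP has quasi-polynomial time algorithms, the linear rate cannot be approximated within $2^{(\log K)^{1-\epsilon}}$ for any $\epsilon>0$ (Theorem~\ref{thm:main}). The starting point is the idea of \cite{RSL}: auxiliary users can force a discrete structure on three signal dimensions. We apply it to $D\approx3\ell$ dimensions, where it yields matrices that satisfy the equations of a Boolean formula up to errors of small rank. Errors that are small in \emph{Frobenius norm} could be handled by the known soundness of low-degree tests against entangled provers \cite{IV,JNVWY}. Our matrices, however, come from oblique projections and have no a priori norm bound. The new step is to choose an inner product that makes all of them nearly unitary at once (Theorem~\ref{thm:unitary}). We choose it by minimizing a log-determinant energy, in the spirit of Kempf and Ness \cite{KN}, and analyze it by a local-to-global argument in the style of Garland \cite{Garland,Zuk,IN}. What allows this argument to tolerate rank errors is an inequality for three positive definite matrices (Lemma~\ref{lem:three}). The proof does not cover finite fields, or nonlinear codes over finite alphabets.

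\section{System Model}

Let $G$ be a simple graph whose $K$ vertices are the users and whose edges are the interfering pairs. A \emph{$(D,\ell)$-scheme} over a field $\F$ consists of matrices $V_k,U_k\in\F^{D\times\ell}$, one pair for each user, such that
\begin{equation}\label{eq:IA}
U_k^TV_j=0\quad\text{if $j$ and $k$ are adjacent},\qquad \rank(U_k^TV_k)=\ell\quad\text{for all }k.
\end{equation}
The linear rate $\lambda_\F(G)$ is the infimum of $D/\ell$ over all schemes.

In the wireless model, the channel gains are constant, and they are nonzero exactly on the direct links and the edges of $G$. Over $D$ channel uses each link acts as a multiple of the identity. Thus \eqref{eq:IA} is the usual alignment condition, and $1/\lambda_\F(G)$ is the symmetric linear degrees of freedom (DoF). In index coding, the server sends $\sum_jV_js_j$, and client $k$ knows $s_j$ for every $j\ne k$ not adjacent to $k$. This client can recover $s_k$ exactly when a matrix $U_k$ as in \eqref{eq:IA} exists.

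A proper coloring gives a scheme with $\ell=1$, so $\lambda_\F(G)\le\chi(G)$. If $\F$ has characteristic zero, the entries of a scheme generate a field that embeds in $\C$. Hence
\begin{equation}\label{eq:sandwich}
\lambda_\C(G)\le\lambda_\F(G)\le\chi(G),
\end{equation}
and it suffices to prove lower bounds over $\C$. After normalizing $U_k^TV_k=I$, the matrices $P_k=V_kU_k^T$ are idempotents of rank $\ell$, with $P_jP_k=0$ for adjacent users.

We also need a product. Let $G^t$ be the graph on $t$-tuples of vertices in which two tuples are adjacent if they are adjacent in some coordinate. Then
\begin{equation}\label{eq:product}
\chi(G^t)\le\chi(G)^t,\qquad \lambda_\C(G^t)\ge\lambda_\C(G)^t.
\end{equation}
The first inequality is immediate. The second is known \cite{BC} and follows by induction. Given a $(D,\ell)$-scheme for $G^t$, concatenate the matrices of all tuples with first coordinate $v$ into $\mathbf U_v$ and $\mathbf V_v$. Let $D_v=\rank(\mathbf U_v^T\mathbf V_v)$. A rank factorization gives a $(D_v,\ell)$-scheme for $G^{t-1}$, so $\ell'=\min_vD_v\ge\ell\lambda_\C(G)^{t-1}$. Selecting a nonsingular $\ell'\times\ell'$ submatrix of each $\mathbf U_v^T\mathbf V_v$ gives a $(D,\ell')$-scheme for $G$.

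Throughout, $\tau=\tr/D$ is the normalized trace, $\|A\|=\tau(A^*A)^{1/2}$, and $\|A\|_{\rm op}$ is the operator norm. An \emph{involution} is a matrix whose square is $I$. Constants in $O(\cdot)$ are absolute. In particular, they never depend on $D$ or $\ell$.

\section{Forcing a Discrete Structure in Every Dimension}
\label{sec:graph}

In this section we turn a formula into a graph, and extract matrix equations from any scheme of rate close to 3.

Let $\Psi$ be a formula with three literals in each clause and $n=2^m$ variables $x_p$, indexed by $p\in\{0,1\}^m$. We take $m$ sufficiently large. Let $C_1\ge2$ be the constant of Theorem~\ref{known:ldt} below. Let $q$ be the least odd power of 2 with $q\ge m^{C_1}$, and put $Q=q^{241}$. Write $\Tr:\F_Q\to\F_2$ for the absolute trace. The extension degrees are odd, so $\Tr$ restricts to the absolute trace of $\F_q$, and $\Tr(1)=1$.

Following \cite{BFL}, we encode an assignment $x\in\F_2^n$ by the multilinear polynomial $\hat x$ with $\hat x(p)=x_p$. For $u\in\F_Q^m$ and $c\in\F_Q$, define the \emph{point form}
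\[
r(u,c):\ x\longmapsto\Tr\big(c\,\hat x(u)\big).
\]
This is a linear form on $\F_2^n$, and it is additive in $c$. The form $r(p,1)$ is the variable $x_p$. On any line, $\hat x$ has degree at most $m$. Thus, for distinct $t_0,\dots,t_m$ and any $t$, Lagrange interpolation gives coefficients $\mu_j$, depending only on these parameters, such that
\begin{equation}\label{eq:interp}
r(u+tv,c)=\sum_{j=0}^m r(u+t_jv,\mu_jc).
\end{equation}
Let $\cR$ be the set of sums of at most $m+1$ point forms.

The graph $G_\Psi$ is defined as follows.
\begin{itemize}
\item Its vertices are the functions $f:\F_2^n\to\Z_3$ of the form $f(x)=\phi(a(x),b(x),c(x))$, where $a,b,c\in\cR$ and $\phi:\F_2^3\to\Z_3$ is arbitrary.
\item Two vertices $f,f'$ are adjacent if $\Psi$ has a clause such that $f(x)\ne f'(x)$ for every $x$ satisfying that clause.
\end{itemize}
There are at most $3^8Q^{3(m+1)^2}=2^{O(m^2\log m)}$ vertices. Equality and adjacency of two vertices are decided by linear algebra on at most nine forms at a time. Hence $G_\Psi$ can be constructed in quasi-polynomial time. If $x$ satisfies $\Psi$, then $f\mapsto f(x)$ is a proper 3-coloring.

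The vertices built from a fixed triple of forms play the role of the dummy users of \cite{RSL}. The next lemma says that they allow only the discrete solutions. It is an algebraic version of the rigidity of 3-colorings of powers of a triangle \cite{GL}; compare also the commutation gadget of Ji \cite{Ji}.

\begin{lemma}\label{lem:algebra}
Let $\Omega\subseteq\F_2^3$ be nonempty. Call $\phi,\phi':\F_2^3\to\Z_3$ \emph{opposite} if they differ at every point of $\Omega$. Let $\mathcal A$ be the unital $\mathbb Q$-algebra with generators $p_\phi$ and relations
\[
p_\phi p_{\phi'}=0,\qquad p_\phi+p_{\phi'}+p_{\phi''}=1
\]
for all pairwise opposite $\phi,\phi',\phi''$. Sending $p_\phi$ to the indicator of the graph of $\phi|_\Omega$ is an isomorphism from $\mathcal A$ onto the algebra of functions $\Omega\times\Z_3\to\mathbb Q$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

Suppose that a clause is violated exactly when $x_{p_i}=b_i$ for $i=1,2,3$. For a family of matrices $X=(X_r)_{r\in\cR}$, its \emph{violation matrix} is
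\[
\operatorname{Viol}(X)=\prod_{i=1}^3\tfrac12\big(I+(-1)^{b_i}X_{r(p_i,1)}\big).
\]

\begin{thm}\label{thm:rank}
There is an absolute constant $C_0$ with the following property. Suppose that $G_\Psi$ has a $(D,\ell)$-scheme over $\C$, and put $\delta=C_0(1-3\ell/D)$. Then there are $D\times D$ involutions $X_r$, $r\in\cR$, such that
\begin{align}
\rank(X_aX_b-X_{a+b})&\le\delta D&&\text{whenever }a,b,a+b\in\cR,\label{eq:rank1}\\
\rank\operatorname{Viol}(X)&\le\delta D&&\text{for every clause}.\label{eq:rank2}
\end{align}
\end{thm}
\begin{proof}
Let $P_f$ be the idempotents of the scheme. For a triangle $f,f',f''$, the sum $P_f+P_{f'}+P_{f''}$ is an idempotent of rank $3\ell$. It therefore differs from $I$ by a matrix of rank $D-3\ell$.

For $i\in\Z_3$ and $r\in\cR$, let $[i]$ be the constant vertex. Let $[i+r]$ be the vertex equal to $i$ where $r(x)=0$ and to $i+1$ elsewhere. Define
\[
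X'_r=2\sum_{i\in\Z_3}P_{[i]}P_{[i+r]}-I.
\]

Fix $a,b,c\in\cR$. Let $\Omega$ be the set of values of $(a(x),b(x),c(x))$, where $x$ ranges either over all assignments or over those satisfying one clause. Opposite functions $\phi$ give adjacent vertices $\phi(a,b,c)$. Hence the substitution $p_\phi\mapsto P_{\phi(a,b,c)}$ satisfies each defining relation of $\mathcal A$ up to rank $D-3\ell$. Under the isomorphism of Lemma~\ref{lem:algebra}, the expression defining $X'_a$ becomes the function $(\omega,i)\mapsto(-1)^{\omega_1}$, and similarly for $b$ and $c$.

It follows that the expressions for $(X'_a)^2-I$ and $X'_aX'_b-X'_{a+b}$ vanish in $\mathcal A$, for the triple $(a,b,a+b)$. So does the expression for $\operatorname{Viol}(X')$, for the three variables of a clause and the set $\Omega$ of their satisfying values. Each expression is thus a finite sum of two-sided multiples of defining relations. Only finitely many sets $\Omega$ and expressions occur, so the number of terms is bounded by an absolute constant. Consequently all these matrices have rank $O(D-3\ell)$.

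Finally, $X'_r$ restricts to an involution of $\ker((X'_r)^2-I)$, which has codimension $O(D-3\ell)$. Extend this restriction by the identity on a complement, and call the result $X_r$. This changes each of the ranks above by $O(D-3\ell)$.
\end{proof}

\section{From Rank Errors to Frobenius Errors}

The involutions of Theorem~\ref{thm:rank} can be arbitrarily far from Hermitian. In this section we replace them by Hermitian ones.

A positive definite matrix $A$ defines an inner product. Call $H$ \emph{$A$-self-adjoint} if $AH$ is Hermitian. Such matrices form a real Hilbert space with inner product $\tau(HH')$, and we write $|H|=\tau(H^2)^{1/2}$ for its norm. For positive definite $A$ and $B$, let $\nu_1,\dots,\nu_D>0$ be the eigenvalues of $A^{-1}B$, and define
\begin{align*}
T(A,B)&=(A+B)^{-1}(B-A),\\
\Sigma(A,B)&=2\log\det(A+B)-\log\det A-\log\det B,\\
\rho(A,B)&=\min\big\{s\ge0:\ \#\{i:|\log\nu_i|>s\}\le sD\big\}.
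\end{align*}
Up to normalization, $\Sigma$ is the S-divergence \cite{Sra}. We use it because its gradient, $-T$, is bounded. A perturbation of small rank therefore has a small effect on the gradient, however large its entries are.

\begin{lemma}\label{lem:basic}
Let $A,B,C$ be positive definite.
\begin{enumerate}
\item[(a)] The matrix $T(A,B)=-T(B,A)$ is both $A$- and $B$-self-adjoint, with eigenvalues in $(-1,1)$. For invertible $S$ we have $T(S^*AS,S^*BS)=S^{-1}T(A,B)S$. Also,
\[
\rank\big(T(A,B)-T(A,C)\big)\le\rank(B-C).
\]
\item[(b)] The function $\Sigma$ is nonnegative, symmetric, and invariant under simultaneous congruence. For fixed $B$, its sublevel sets in $A$ are compact. For $A$-self-adjoint $H$, its derivative in $A$ along $AH$ is $-\tr(T(A,B)H)$.
\item[(c)] The function $\rho$ is symmetric, invariant under simultaneous congruence, and satisfies the triangle inequality. Moreover,
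\[
\rho(A,B)\le\rank(A-B)/D,\qquad \rho(A,B)^3\le9\,|T(A,B)|^2.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:three}
For positive definite $A,B,C$,
\[
|T(A,C)-T(B,C)|^2\le4\,\tau\big(T(A,B)T(A,C)\big)+4\,\tau\big(T(B,A)T(B,C)\big).
\]
\end{lemma}
\begin{proof}[Proof of Lemmas \ref{lem:basic} and \ref{lem:three}]
See the Appendix.
\end{proof}

\begin{thm}\label{thm:unitary}
Suppose that involutions $X_r$ satisfy \eqref{eq:rank1} and \eqref{eq:rank2} with $\delta\le Q^{-1/2}$. Then there are Hermitian $D\times D$ involutions $Y_r$, $r\in\cR$, and a number $\gamma=O(mQ^{-1/12})$, such that
\begin{align}
\|Y_aY_b-Y_{a+b}\|&\le\gamma&&\text{whenever }a,b,a+b\in\cR,\label{eq:hs1}\\
\|\operatorname{Viol}(Y)\|&\le\gamma&&\text{for every clause}.\label{eq:hs2}
\end{align}
\end{thm}
\begin{proof}
For a positive definite $M$, write $M_r=X_r^*MX_r$. We look for $M$ such that
\[
\omega(r)=\rho(M,M_r)
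\]
is small for all $r\in\cR$. By \eqref{eq:rank1},
\begin{equation}\label{eq:transport}
\rank\big(X_b^*M_aX_b-M_{a+b}\big)\le2\delta D\qquad(a,b,a+b\in\cR).
\end{equation}
Applying Lemma~\ref{lem:basic}(c) along the path $M,\ M_b,\ X_b^*M_aX_b,\ M_{a+b}$ gives
\begin{equation}\label{eq:subadd}
\omega(a+b)\le\omega(a)+\omega(b)+2\delta.
\end{equation}
The proof has four steps.

\medskip
\noindent\emph{Step 1: choosing the inner product.}
Let $M$ minimize
\[
\tfrac12\,\E_{u,c}\,\Sigma\big(M,M_{r(u,c)}\big)+Q^{-1/2}\,\Sigma(M,I),
\]
where $(u,c)$ is uniform in $\F_Q^m\times\F_Q$. A minimizer exists by Lemma~\ref{lem:basic}(b). Since $X_r$ is an involution, $\Sigma(M,X_r^*M'X_r)=\Sigma(M',M_r)$ for all $M'$. Thus the two arguments of $\Sigma(M,M_r)$ contribute equally to its derivative. Put
\[
g(u)=\E_c\,T\big(M,M_{r(u,c)}\big).
\]
The first-order condition is $\E_ug(u)=-Q^{-1/2}T(M,I)$. Hence $|\E_ug(u)|\le Q^{-1/2}$.

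For $u,v\in\F_Q^m$, let $\bar g(u,v)$ be the average of $g(u+tv)$ over $t\in\F_Q$. When $u$ and $v$ are independent and uniform, these $Q$ points are uniform and pairwise independent. All values of $g$ lie in the unit ball of one Hilbert space, so
\begin{equation}\label{eq:sampler}
\E_{u,v}|\bar g(u,v)|^2\le|\E_ug(u)|^2+1/Q\le2/Q.
\end{equation}

\medskip
\noindent\emph{Step 2: one line.}
Fix $u$ and $v$. Let $\Lambda$ be the additive group generated by all the forms $r(u+tv,c)$. By \eqref{eq:interp}, $\Lambda\subseteq\cR$. We claim that
\begin{equation}\label{eq:line}
\omega(a)=O\Big(\big(|\bar g(u,v)|+\delta\big)^{1/3}\Big)\qquad\text{for every }a\in\Lambda.
\end{equation}

Let $s$ be uniform in $\Lambda$. Independently, let $r=r(u+tv,c)$ with $t$ and $c$ uniform. A nontrivial character of $\Lambda$ has the form $a\mapsto(-1)^{a(x)}$, where the polynomial $t\mapsto\hat x(u+tv)$ is nonzero. Its expectation at $r$ is the fraction of $t$ at which this polynomial vanishes, which is at most $m/Q\le1/2$. By Fourier expansion, every function $F$ from $\Lambda$ to a Hilbert space with mean zero therefore satisfies
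\begin{equation}\label{eq:poincare}
\E|F(s)|^2\le\E|F(s)-F(s+r)|^2.
\end{equation}

Let $B$ minimize $\E_s\Sigma(B,M_s)$. Then $F(s)=T(M_s,B)$ is $B$-self-adjoint, and it has mean zero by the first-order condition. Combine \eqref{eq:poincare} with Lemma~\ref{lem:three}, applied to $M_s,M_{s+r},B$. The two terms on the right have the same expectation, by the substitution $s\mapsto s+r$. Hence
\begin{equation}\label{eq:local}
\E|F(s)|^2\le8\,\E\,\tau\big(T(M_s,M_{s+r})\,T(M_s,B)\big).
\end{equation}
Congruence by $X_s$ takes $M_s$ back to $M$. The trace in \eqref{eq:local} therefore equals
\[
\tau\big(T(M,X_s^*M_{s+r}X_s)\,H_s\big),\qquad H_s=T(M,X_s^*BX_s).
\]
By \eqref{eq:transport} and Lemma~\ref{lem:basic}(a), the first factor differs from $T(M,M_r)$ by an $M$-self-adjoint matrix of rank at most $2\delta D$, with eigenvalues in $[-2,2]$. The matrix $H_s$ is an $M$-self-adjoint contraction. So the trace is at most $\tau(T(M,M_r)H_s)+4\delta$.

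Now $H_s$ does not depend on $r$, and $\E_rT(M,M_r)=\bar g(u,v)$. The Cauchy--Schwarz inequality gives
\[
\E|F(s)|^2\le8|\bar g(u,v)|+32\delta.
\]
For any $a,s\in\Lambda$, we have by \eqref{eq:transport} and Lemma~\ref{lem:basic}(c)
\[
\omega(a)\le\rho(M_s,M_{s+a})+2\delta\le\rho(M_s,B)+\rho(M_{s+a},B)+2\delta.
\]
Average over $s$, and use $\rho(M_s,B)^3\le9|F(s)|^2$ with Jensen's inequality. This proves \eqref{eq:line}.

\medskip
\noindent\emph{Step 3: all forms.}
By \eqref{eq:sampler}, \eqref{eq:line} and $\delta\le Q^{-1/2}$,
\[
\E_u\max_c\,\omega(r(u,c))=O(Q^{-1/6}).
\]
Fix any point form $r(u,c)$. Apply \eqref{eq:interp} with $t=0$, with nonzero $t_0,\dots,t_m$, and with a uniform direction $v$. Each point $u+t_jv$ is uniform, and all partial sums lie in $\cR$. Thus \eqref{eq:subadd} gives $\omega(r(u,c))=O(mQ^{-1/6})$. Using \eqref{eq:subadd} once more,
\[
\omega_0:=\max_{r\in\cR}\omega(r)=O(m^2Q^{-1/6}).
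\]
Note also that $\omega_0\le1$.

\medskip
\noindent\emph{Step 4: polar decomposition.}
Replace each $X_r$ by $M^{1/2}X_rM^{-1/2}$. This preserves \eqref{eq:rank1} and \eqref{eq:rank2}, and lets us assume $M=I$. Write $X_r=Y_rS_r$ with $Y_r$ unitary and $S_r$ positive definite. Then
\[
X_r=X_r^{-1}=Y_r^*\,(Y_rS_r^{-1}Y_r^*),
\]
so uniqueness of the polar decomposition gives $Y_r=Y_r^*$. All but $\omega_0D$ eigenvalues of $S_r$ lie in $[e^{-\omega_0/2},e^{\omega_0/2}]$. Hence $X_r-Y_r$ is the sum of a matrix of rank at most $\omega_0D$ and a matrix of operator norm at most $\omega_0$.

Substitute this into \eqref{eq:rank1} and \eqref{eq:rank2}. Each of $Y_aY_b-Y_{a+b}$ and $\operatorname{Viol}(Y)$ is then the sum of a matrix of rank $O(\omega_0+\delta)D$ and a matrix of operator norm $O(\omega_0)$. So all but $O(\omega_0+\delta)D$ of its singular values are $O(\omega_0)$. The remaining ones are at most 2, because the $Y_r$ are unitary. Its norm $\|\cdot\|$ is therefore $O(\sqrt{\omega_0+\delta})=O(mQ^{-1/12})$.
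\end{proof}

\section{Hardness of Approximating the Linear Rate}

We now combine the preceding sections with two published results. The first is the PCP theorem.

\begin{known}[\cite{AS,ALMSS}]\label{known:pcp}
There are a constant $\kappa>0$ and a polynomial time reduction from SAT to formulas with three literals per clause, with the following properties. Satisfiable inputs give satisfiable formulas. Unsatisfiable inputs give formulas in which every assignment violates at least a $\kappa$ fraction of the clauses.
\end{known}

A \emph{measurement} is a finite family $\Pi=(\Pi_a)$ of Hermitian projections on $\C^D$ that sum to $I$. For two measurements, the numbers $\tau(\Pi_a\Pi'_b)$ form a probability distribution on pairs of outcomes. Probabilities below refer to this distribution.

\begin{known}[Ji, Natarajan, Vidick, Wright and Yuen {\cite[Theorem 4.1]{JNVWY}}]\label{known:ldt}
There is a constant $C_1$ such that the following holds for all sufficiently large $m$, all prime powers $q\ge m^{C_1}$, and all $D$. Suppose that we are given
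\begin{itemize}
\item for each $u\in\F_q^m$, a measurement $\Pi^u$ with outcomes in $\F_q$;
\item for each axis-parallel line $L$, a measurement $\Pi^L$ whose outcomes are affine functions $L\to\F_q$;
\item for each pair $L$ of distinct points, a measurement $\Pi^L$ whose outcomes are functions $L\to\F_q$.
\end{itemize}
Assume that for every such line or pair $L$ and every $u\in L$, the outcome of $\Pi^L$ evaluated at $u$ equals the outcome of $\Pi^u$ with probability at least $1-m^{-C_1}$. Then there is a measurement $(\Gamma_h)$, indexed by the multilinear polynomials $h$ in $m$ variables over $\F_q$, such that
\[
\E_{u\in\F_q^m}\sum_h\tau\big(\Gamma_h\Pi^u_{h(u)}\big)\ge1-m^{-3}.
\]
\end{known}

This is their soundness theorem for the tensor code test, specialized to the code of affine functions on $\F_q$. The test averages the consistency checks listed above. For failure probability $\varepsilon$, their error bound is $\operatorname{poly}(m,k)\cdot\operatorname{poly}(\varepsilon,q^{-1},e^{-\Omega(k/m^2)})$, where $k$ is a free integer parameter of size at least a constant times $m$. We have taken $k=m^3$.

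To produce the measurements we use a standard rounding argument.

\begin{lemma}\label{lem:round}
Let $\Lambda$ be a finite vector space over $\F_2$. Let $(Y_a)_{a\in\Lambda}$ be Hermitian involutions with $\|Y_aY_b-Y_{a+b}\|\le\gamma$ for all $a,b$. Then $\Lambda$ has a unitary representation $Z$ on the same space with $\|Z_a-Y_a\|\le|\Lambda|^4\gamma$ for all $a$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

\begin{thm}\label{thm:gap}
Let $m$ be sufficiently large. If $\Psi$ is satisfiable, then $\chi(G_\Psi)\le3$. If every assignment violates at least a $\kappa$ fraction of its clauses, then
\[
\lambda_\C(G_\Psi)\ge3+Q^{-1/2}/C_0=3+m^{-O(1)}.
\]
\end{thm}
\begin{proof}
The first claim was shown in Section~\ref{sec:graph}. For the second, suppose that there is a scheme with $D/\ell<3+Q^{-1/2}/C_0$. Theorems~\ref{thm:rank} and~\ref{thm:unitary} give Hermitian involutions $Y_r$ that satisfy \eqref{eq:hs1} and \eqref{eq:hs2} with $\gamma=O(mq^{-20})$. From now on, all points and coefficients lie in the subfield $\F_q$.

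We first build the measurements. Apply Lemma~\ref{lem:round} to the family $c\mapsto Y_{r(u,c)}$. It gives a representation $Z^u$ of $\F_q$ within $q^4\gamma$ of that family. Its joint eigenspaces define a measurement $\Pi^u$ by
\[
Z^u_c=\sum_{a\in\F_q}(-1)^{\Tr(ca)}\,\Pi^u_a.
\]
For each pair $\{u,u'\}$, apply the lemma to $(c,c')\mapsto Y_{r(u,c)+r(u',c')}$. This gives a representation of $\F_q^2$ within $q^8\gamma$ of that family, and hence a measurement $\Pi^{\{u,u'\}}$. For an axis-parallel line, let $u^t$ be its point with free coordinate $t$. Use the measurement of the pair $\{u^0,u^1\}$, and read its outcome $(a_0,a_1)$ as the affine function $t\mapsto(1-t)a_0+ta_1$. By multilinearity,
\[
r(u^t,c)=r\big(u^0,(1-t)c\big)+r(u^1,tc).
\]
So, for both lines and pairs, evaluating the outcome of $\Pi^L$ at $u\in L$ gives a measurement whose associated representation $Z'$ satisfies $\|Z'_c-Y_{r(u,c)}\|\le q^8\gamma$. By orthogonality of characters, its probability of disagreeing with $\Pi^u$ is
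\[
\tfrac12\,\E_c\|Z'_c-Z^u_c\|^2\le2q^{16}\gamma^2\le m^{-C_1}.
\]
Theorem~\ref{known:ldt} now supplies a measurement $(\Gamma_h)$.

Next we decode the variables. Define the commuting Hermitian involutions
\[
W_{u,c}=\sum_h(-1)^{\Tr(c\,h(u))}\,\Gamma_h,
\]
and let $\eta_u=1-\sum_h\tau(\Gamma_h\Pi^u_{h(u)})$. Then $\E_u\eta_u\le m^{-3}$. For every $c$ we have $\|W_{u,c}-Z^u_c\|^2=2-2\tau(W_{u,c}Z^u_c)\le4\eta_u$.

Fix a variable $x_p$. Choose distinct nonzero $t_0,\dots,t_m\in\F_q$ and a uniform $v\in\F_q^m$, and put $u_j=p+t_jv$. Interpolation applies both to $\hat x$ and to every $h$, so
\[
r(p,1)=\sum_{j=0}^mr(u_j,\mu_j),\qquad W_{p,1}=\prod_{j=0}^mW_{u_j,\mu_j}.
\]
Use \eqref{eq:hs1} $m$ times, compare the two products of unitary matrices factor by factor, and average over $v$. Each $u_j$ is uniform, and therefore
\begin{equation}\label{eq:decode}
\|Y_{r(p,1)}-W_{p,1}\|\le m\gamma+(m+1)\big(q^4\gamma+2m^{-3/2}\big)=O(m^{-1/2}).
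\end{equation}

Finally, draw $h$ with probability $\tau(\Gamma_h)$ and set $x_p=\Tr(h(p))$. The probability that this assignment violates a given clause is
\[
\Big\|\prod_{i=1}^3\tfrac12\big(I+(-1)^{b_i}W_{p_i,1}\big)\Big\|^2.
\]
By \eqref{eq:hs2} and \eqref{eq:decode}, this is $O(1/m)$. Some assignment therefore violates only an $O(1/m)$ fraction of the clauses. For large $m$ this is less than $\kappa$, a contradiction.
\end{proof}

The gap in Theorem~\ref{thm:gap} is small, but it holds for every block length. This is what allows us to amplify it. We say that an algorithm approximates $\lambda_\F$ within a factor $\alpha$ if its output always lies between $\lambda_\F(G)$ and $\alpha\lambda_\F(G)$.

\begin{thm}\label{thm:main}
Let $\F$ be any field of characteristic zero.
\begin{enumerate}
\item[(i)] If, for some $\epsilon>0$, a polynomial time algorithm approximates $\lambda_\F$ on $K$-vertex graphs within a factor $2^{(\log K)^{1-\epsilon}}$, then ${\rm NP}\subseteq{\rm DTIME}(2^{(\log N)^{O(1)}})$.
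\item[(ii)] There is an absolute constant $C$ such that a polynomial time approximation within $K^{1/(\log\log K)^C}$ implies ${\rm NP}\subseteq{\rm DTIME}(2^{N^\eta})$ for every $\eta>0$.
\end{enumerate}
Here $N$ denotes the input length, and logarithms are in base 2.
\end{thm}
\begin{proof}
Apply Theorem~\ref{known:pcp} to a SAT instance of length $N$. Add unused variables until their number is a power of two, $n=2^m$, that is at least $N$ and at least the number of clauses. Then $m=\Theta(\log N)$. By Theorem~\ref{thm:gap}, there is an absolute constant $a$ such that $G_\Psi$ has at most $2^{m^a}$ vertices, and $\lambda_\C(G_\Psi)\ge3\cdot2^{m^{-a}}$ in the unsatisfiable case.

Let $G=G_\Psi^t$. It has $K\le2^{tm^a}$ vertices and can be constructed in time $2^{O(tm^a)}$. By \eqref{eq:sandwich} and \eqref{eq:product},
\[
\lambda_\F(G)\le3^t\quad\text{if $\Psi$ is satisfiable},\qquad
\lambda_\F(G)\ge3^t\,2^{tm^{-a}}\quad\text{otherwise}.
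\]

For (i), take $t=m^b$, with $b$ an integer such that $b-a>(1-\epsilon)(b+a)$. The ratio between the two cases exceeds $2^{(\log K)^{1-\epsilon}}$. The assumed algorithm therefore decides SAT in quasi-polynomial time.

For (ii), take $t=\lceil N^{\eta/2}\rceil$. The ratio is at least $K^{m^{-2a}}$. Since $K\ge3^t$, we have $\log\log K=\Omega(\eta m)$. So for large $N$ the ratio exceeds $K^{1/(\log\log K)^{2a+1}}$, and the total running time is at most $2^{N^\eta}$.
\end{proof}

We close with two remarks. First, the satisfiable case uses only a coloring, that is, orthogonal access. Thus it is hard to distinguish networks in which orthogonal access is good from networks in which every linear scheme is far worse, whatever the number of symbol extensions. The same bounds hold for real index codes with differentiable encoders and decoders, since differentiating the decoding identities at one point gives a scheme \eqref{eq:IA} with the same $D$ and $\ell$.

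Second, Theorem~\ref{thm:unitary} depends on positive definiteness, and we have no substitute for it in positive characteristic. We do not obtain hardness for the linear rate over finite fields, or for the nonlinear broadcast rate. The reduction also takes quasi-polynomial time, so it does not give the conclusion from ${\rm P}\ne{\rm NP}$ alone.

\section{Appendix: Proof of Lemmas \ref{lem:algebra}--\ref{lem:round}}

\begin{proof}[Proof of Lemma \ref{lem:algebra}]
Each generator satisfies $p_\phi=1-p_{\phi+1}-p_{\phi+2}$. Multiplying by $p_\phi$ shows that it is idempotent. The same identity holds with $\phi$ replaced on the left by any function that agrees with it on $\Omega$. Hence $p_\phi$ depends only on $\phi|_\Omega$, and we regard all functions as defined on $\Omega$.

Fix $w\in\Omega$, and let $\phi^i$ denote $\phi$ with its value at $w$ reset to $i$. For $i\ne j$, put
\[
d_{ij}=p_{\phi^i}-p_{\phi^j}.
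\]
This does not depend on $\phi$. Indeed, suppose that $\phi$ and $\psi$ differ everywhere off $w$. The opposite pairs $(\phi^i,\psi^j)$ and $(\phi^j,\psi^i)$ are completed to a triple by the same function. Hence $p_{\phi^i}+p_{\psi^j}=p_{\phi^j}+p_{\psi^i}$, so $\phi$ and $\psi$ give the same $d_{ij}$. Any two choices of $\phi$ have such a $\psi$ in common.

If $\psi(w)\notin\{i,j\}$, then choosing $\phi$ opposite to $\psi$ shows that $p_\psi d_{ij}=0$. Consequently, for opposite $\psi,\psi'$ with $\psi(w)=i$ and $\psi'(w)=j$,
\begin{equation}\label{eq:split}
d_{ij}=p_\psi d_{ij}+p_{\psi'}d_{ij}.
\end{equation}
Define $e_{w,i}=p_\psi d_{ij}$, where $\psi(w)=i$. By \eqref{eq:split}, this does not depend on $\psi$, since any two choices have a common $\psi'$. It does not depend on $j$ either: if $k$ is the third color, then $d_{ij}-d_{ik}=d_{kj}$ is annihilated by $p_\psi$. Now \eqref{eq:split} reads $d_{ij}=e_{w,i}-e_{w,j}$.

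If $\phi(w)=i$, we may take $\psi=\phi$ in the definition of $e_{w,i}$. Otherwise we may take $\psi$ opposite to $\phi$. Thus
\begin{equation}\label{eq:eigen}
p_\phi e_{w,i}=\begin{cases}e_{w,i},&\phi(w)=i,\\0,&\text{otherwise}.\end{cases}
\end{equation}

The element $z=p_\phi-\sum_we_{w,\phi(w)}$ is unchanged when one value of $\phi$ changes, so it does not depend on $\phi$. Given $\psi$, choose $\phi$ opposite to it. Then \eqref{eq:eigen} gives $p_\psi z=0$. Summing over a pairwise opposite triple gives $z=0$, and hence $1=\sum_{w,i}e_{w,i}$.

By \eqref{eq:eigen}, the span of the $e_{w,i}$ is a left ideal, and it contains 1. Therefore $\dim\mathcal A\le3|\Omega|$. The map in the statement respects the relations. It is onto, since every point of $\Omega\times\Z_3$ is the intersection of two graphs. It is therefore an isomorphism.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
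The congruence rules follow by substitution. A simultaneous congruence reduces to $A=I$ and $B=\operatorname{diag}(\nu_i)$. In these coordinates,
\[
T(A,B)=\operatorname{diag}\big(\tanh(\tfrac12\log\nu_i)\big),\qquad
\Sigma(A,B)=\sum_i\log\frac{(1+\nu_i)^2}{\nu_i}.
\]
This gives the claims on self-adjointness, eigenvalues, nonnegativity and compactness. The rank bound in (a) follows from $T(A,B)=I-2(A+B)^{-1}A$ and the resolvent identity. The derivative in (b) is
\[
2\tr\big((A+B)^{-1}AH\big)-\tr H=-\tr\big(T(A,B)H\big).
\]

For (c), let $n^+_{AB}(s)$ count the eigenvalues of $A^{-1}B$ above $e^s$. The inequality of quadratic forms $C\le e^sA$ holds on a subspace of codimension $n^+_{AC}(s)$. Likewise $B\le e^{s'}C$ holds on a subspace of codimension $n^+_{CB}(s')$. On their intersection, $B\le e^{s+s'}A$. The Courant--Fischer theorem gives
\[
n^+_{AB}(s+s')\le n^+_{AC}(s)+n^+_{CB}(s').
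\]
The same argument applies to eigenvalues below $e^{-s}$, and adding the two bounds proves the triangle inequality. At most $\rank(A-B)$ of the $\nu_i$ differ from 1, which gives the rank bound. Finally, if $0\le s<\rho(A,B)\le1$, then more than $sD$ eigenvalues of $T(A,B)$ have modulus at least $\tanh(s/2)\ge s/3$. Hence $|T(A,B)|^2\ge s^3/9$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:three}]
Both sides are invariant under simultaneous congruence, so we may assume $A+B=2I$. Write $A=I-E$ and $B=I+E$, so that $T(A,B)=E$. With $N=T(A,C)-T(B,C)$, the claim is
\[
\tau(N^2)\le4\,\tau(EN).
\]
Put
\[
W=I+C,\qquad J=W^{-1/2}EW^{-1/2},\qquad Z=W^{-1/2}CW^{-1/2}.
\]
Then $0<Z\le C$. Also $I-J=W^{-1/2}(A+C)W^{-1/2}\ge Z$, and similarly $I+J\ge Z$.

Since $T(A,C)=2(A+C)^{-1}C-I$, we have
\[
N=2\big[(W-E)^{-1}-(W+E)^{-1}\big]C=4\,W^{-1/2}J(I-J^2)^{-1}W^{-1/2}C.
\]
The matrices $W$ and $C$ commute, and $E=W^{1/2}JW^{1/2}$. Therefore
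\begin{equation}\label{eq:EN}
\tau(EN)=4\,\tau\big(J^2(I-J^2)^{-1}C\big).
\end{equation}

Now let $R=(I-J^2)^{-1/2}Z^{1/2}$. From $Z\le I\pm J$ we get
\[
R^*R=\tfrac12Z^{1/2}\big[(I-J)^{-1}+(I+J)^{-1}\big]Z^{1/2}\le I,
\]
so $\|R\|_{\rm op}\le1$. It follows that
\[
\tau(N^2)=16\,\|R^*JR\|^2\le16\,\|JR\|^2=16\,\tau\big(J^2(I-J^2)^{-1}Z\big).
\]
Since $J^2(I-J^2)^{-1}$ is positive semidefinite and $Z\le C$, the right side is at most $4\tau(EN)$ by \eqref{eq:EN}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:round}]
We add one generator at a time. On the zero subspace take $Z_0=I$. The error is $\|I-Y_0\|=\|Y_0Y_0-Y_0\|\le\gamma$.

Suppose that $Z$ is defined on a subspace $\Lambda'$ with error at most $e$, where $e\ge\gamma$, and let $b\notin\Lambda'$. For $a\in\Lambda'$ we have $\|Z_aY_b-Y_bZ_a\|\le2e+2\gamma$. Hence the Hermitian matrix
\[
H=\E_{a\in\Lambda'}Z_aY_bZ_a
\]
is within $2e+2\gamma$ of $Y_b$, and it commutes with every $Z_a$. Let $Z_b=\operatorname{sign}(H)$, with $\operatorname{sign}(0)=1$. This is a Hermitian involution that commutes with every $Z_a$, and it is a nearest unitary matrix to $H$. Thus $\|Z_b-Y_b\|\le2\|H-Y_b\|\le4e+4\gamma$.

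Setting $Z_{a+b}=Z_aZ_b$ extends the representation, with error at most $5e+5\gamma\le10e$. The final error is at most $10^{\dim\Lambda}\gamma\le|\Lambda|^4\gamma$.
\end{proof}

\end{document}
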